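\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\hs}{\mathbf{H}}
\newcommand{\dirhs}{\mathbf{DH}}
\newcommand{\ths}{\mathbf{TH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\src}{\mathfrak{s}}
\newcommand{\tgt}{\mathfrak{t}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A triple category of hybrid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Culbertson, Gustafson, Koditschek and Stiller organized semiconjugacy and sequential composition of hybrid systems into a double category, and asked whether template-anchor pairs supply the third direction of an intercategory. With the original definitions they do not: we show that such pairs are not even closed under composition. After repairing the definitions we obtain more than was asked, namely a weak triple category on all hybrid systems which contains their double category and in which hierarchical and sequential composition interchange up to isomorphism. On nonblocking systems it has finite products, given by parallel composition. The failure of the original notion is measured by an integer, the depth, for which we give sharp bounds under all three compositions. For a compact template in a well-posed anchor the depth is at most one, and the template is directed if and only if the anchor is directed on the basin of the template.
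\end{abstract}

\maketitle

\section{Introduction}

A robot behavior is typically designed on a simple model. It is then chained with other behaviors and transported to a detailed model of the machine. We show that for hybrid systems these two operations may be performed in either order, and we give conditions under which the guarantee proved for the simple model survives the transport.

\subsection{Motivation}
Chaining of controllers was formalized in \cite{BRK}, and the relation between a simple \emph{template} and a detailed \emph{anchor} in \cite{FK}. Building on Lerman's category of hybrid systems \cite{Le}, Culbertson, Gustafson, Koditschek and Stiller \cite{CGKS} gave both ideas a categorical form. Behaviors became \emph{directed systems}, which are cospans whose states all reach a final subsystem along Conley chains. Hierarchies became \emph{template-anchor pairs}, which are spans. Their main theorem \cite[Thm.~5.9]{CGKS} says that directed systems and semiconjugacies form a double category $\dirhs$.

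Template-anchor pairs play no part in that theorem, so it does not say whether a sequence of anchors is an anchor for the sequence of their templates. This is posed as an open direction in \cite[\S6]{CGKS}, with the suggestion that the answer should be an intercategory of spans of cospans.

Grandis and Par\'e \cite{GP1,GP2} construct such an intercategory over any category with pullbacks and pushouts. Its interchange law is in general only lax. Cicala \cite{Ci} proved invertibility for spans with monic legs in a topos, using adhesivity \cite{LS}. That result does not cover template-anchor pairs, whose left legs are typically not monic, and neither result addresses the dynamical conditions to be preserved. Later work has treated hybrid Conley theory \cite{KGK,Go,Ak}, categorical Lyapunov theory \cite{MA,CM} and hierarchies of control systems \cite{SHFH}. We know of none that answers the question.

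\subsection{Contributions}
Taken literally, the question has a negative answer. Identity spans need not be template-anchor pairs. More seriously, and contrary to \cite[Lemma~4.26, Thm.~4.27]{CGKS}, a composite of template-anchor pairs need not be one. This happens even for compact deterministic nonblocking systems with closed guards and affine resets (Example~\ref{ex:graze}).

We therefore amend the definition. We weaken an equality in the definition of attracting set to an inclusion, which restores identities. We require both legs of a pair to lift executions, and we use this property to give a definition of subdivision that is stable under products. Finally we close the resulting class under hierarchical composition. The \emph{depth} of a pair counts the factors needed. Every pair of \cite{CGKS} made of deterministic nonblocking systems is a pair in our sense.

Our main result, Theorem~\ref{thm:main}, is that semiconjugacies, directed systems and template-anchor pairs form a weak triple category, that is, an intercategory with invertible interchangers. It contains $\dirhs$, and it also drops the requirement that initial subsystems be embedded. It assumes no compactness, determinism, nonblocking or continuity of resets. On nonblocking systems, parallel composition provides finite products (Theorem~\ref{thm:parallel}).

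The construction is sharp in several respects. Depths $k$ and $l$ combine to at most $k+l$ under hierarchical and under sequential composition, and to at most $\max(k,l)$ under parallel composition. All three bounds are attained. The one side condition on our cells, that template and anchor finish together, is necessary (Proposition~\ref{prop:necessary}). The one comparison that remains lax, between parallel and sequential composition, cannot be made invertible (Example~\ref{ex:lax}).

Lastly, for a compact template in a well-posed anchor, we prove that directedness need only be checked on the template (Theorem~\ref{thm:transfer}). The proof uses versions of the reduction principle \cite{GST,MSZ} and of Conley's construction of attractors from chains \cite{Co,KGK,Go,Ak}. These tools are known in neighboring frameworks, and we reprove them in the form we need.

\subsection{Reader's Guide}
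Section~\ref{sec:hs} fixes definitions. Section~\ref{sec:cat} constructs fiber products and pushouts and shows that they commute. Section~\ref{sec:hier} introduces depth and template-anchor pairs, and Section~\ref{sec:seq} proves the main theorem. Section~\ref{sec:wp}, on well-posed anchors, needs only the definitions from Section~\ref{sec:seq}. Numbered references to \cite{CGKS} follow the arXiv version in which the double category theorem is Theorem~5.9.

\section{Hybrid dynamics}\label{sec:hs}

\subsection{Hybrid systems and semiconjugacies}
We recall the category of \cite[\S2]{CGKS}.

\begin{defn}
A \textbf{hybrid system} $H$ has a directed graph $(V,E,\src,\tgt)$, whose vertices are called \textbf{modes}. Each mode $v$ carries a manifold $M_v$, a smooth vector field $X_v$, and subsets $F_v\subset I_v\subset M_v$, the \textbf{flow set} and the \textbf{active set}. Each edge $e$ carries a \textbf{guard} $Z_e\subset I_{\src(e)}$ and an arbitrary function $r_e\colon Z_e\to I_{\tgt(e)}$, the \textbf{reset}. Any of these sets may be empty. The space of \textbf{states} is $I(H)=\bigsqcup_v I_v$.

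A \textbf{label} is an element of $V\sqcup E$. For a mode $v$ we put $\src(v)=\tgt(v)=v$ and $Z_v=F_v$, and we let $r_v$ be the inclusion.

A \textbf{semiconjugacy} $f\colon H\to K$ is a map of labels which sends modes to modes and commutes with $\src$ and $\tgt$, together with the germ along each $I_v$ of a smooth map $f_v$ into $M_{f(v)}$. We require that $f_v(I_v)\subset I_{f(v)}$, that $f_v$ relate $X_v$ to $X_{f(v)}$ near $F_v$, and that
\[
f(Z_e)\subset Z_{f(e)},\qquad f\circ r_e=r_{f(e)}\circ f\ \text{ on }Z_e
\]
for every label $e$. We call $f$ a \textbf{submersion} if each $f_v$ is represented by a submersion. We call it an \textbf{embedding} if it is injective on labels and each $f_v$ is represented by a smooth embedding.
\end{defn}

We write $\hs$ for this category, which is $\hs_\emptyset$ in \cite{CGKS}. Its terminal object $\one$ has no edges and a single state, which lies in the flow set. A \textbf{metric hybrid system} also carries an extended metric $d$ inducing the topology of $I(H)$. Semiconjugacies need not respect metrics.

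\subsection{Executions and chains}
An \textbf{arc} of duration $t>0$ is an integral curve $\gamma\colon[0,t]\to I_v$ of $X_v$ with $\gamma([0,t))\subset F_v$. A \textbf{step} is a pair $(e,x)$ with $e$ a label and $x\in Z_e$, and it leads from $x$ to $r_e(x)$. It is a \textbf{jump} if $e$ is an edge and \textbf{idle} if $e$ is a mode.

An \textbf{execution} is a finite, possibly empty, string of arcs and steps from a given state, each starting where the previous one ends. Its duration is the total duration of its arcs. Up to a choice of germs, these are the executions of \cite{CGKS} that have an end point. Idle steps can always be deleted and consecutive arcs merged. Semiconjugacies carry arcs to arcs and steps to steps.

Let $R_t(C)$ be the set of end points of executions of duration $t\ge0$ starting in $C$. Then $R_{t+s}=R_t\circ R_s$. A set $\Lambda$ is \textbf{positively invariant} if $R_t(\Lambda)\subset\Lambda$ for all $t$. In that case, intersecting all active sets, flow sets and guards with $\Lambda$ defines a system $H|_\Lambda$. We call $H$ \textbf{nonblocking} if executions of every duration start at every state, and \textbf{deterministic} if each state admits at most one step. In a nonblocking system every execution extends to an infinite one, so $R_t$ agrees with the reachable set used in \cite[\S4.1]{CGKS}.

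\begin{defn}[{\cite[Def.~5.2]{CGKS}}]
An \textbf{$\eps$-chain} is defined like an execution, except that a step $(e,x)$ may land at any point of $I_{\tgt(e)}$ within distance $\eps$ of $r_e(x)$. It is an \textbf{$(\eps,\tau)$-chain} if its idle steps are separated from the start, and from one another, by durations at least $\tau$. A state \textbf{chain-reaches} a set if for all $\eps,\tau>0$ some $(\eps,\tau)$-chain leads from that state into the set.
\end{defn}

A concatenation of $(\eps,\tau)$-chains is again one, and so is any execution without idle steps.

\begin{lemma}\label{lem:land}
Suppose $y\in R_t(x)$ with $t>\tau$, and let $y'$ be a state in the mode of $y$ with $d(y,y')<\eps$. Then there is an $(\eps,\tau)$-chain from $x$ to $y'$.
\end{lemma}
\begin{proof}
Take an execution of duration $t$ from $x$ to $y$ without idle steps. If it ends with a jump, let that jump land at $y'$. If it ends with an arc, stop the arc slightly early and take an idle step landing at $y'$.
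\end{proof}

\subsection{The lifting property}
The following is a form of functional bisimulation, in the spirit of \cite{JNW,HTP}.

\begin{defn}
A semiconjugacy $f\colon H\to K$ has the \textbf{lifting property} if for every state $y$ of $H$:
\begin{enumerate}
\item[(L1)] every step at $f(y)$ is the image of a step at $y$;
\item[(L2)] for every arc $\gamma$ from $f(y)$ there is an execution from $y$ whose image is $\gamma$, cut into pieces and with idle steps inserted.
\end{enumerate}
\end{defn}

In (L2) we may, and will, discard any steps after the last arc. Lifting one arc or step at a time shows that these maps compose and satisfy
\begin{equation}\label{eq:lift}
R_t(f(C))=f(R_t(C)),
\end{equation}
whereas a general semiconjugacy satisfies only ``$\supset$''. A system $H$ is nonblocking exactly when $H\to\one$ has the lifting property. If an embedding $S\to A$ has the lifting property, then its image $\Lambda$ is positively invariant, and it identifies the state space, steps and arcs of $S$ with those of $A|_\Lambda$.

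\begin{lemma}\label{lem:auto}
An embedding $i$ of a nonblocking system into a deterministic system has the lifting property.
\end{lemma}
\begin{proof}
There is at least one step at $y$ and at most one at $i(y)$, which gives (L1). Let $\gamma$ be an arc of duration $t$ from $i(y)$. Take an execution of duration $t$ from $y$ which ends with an arc. Since $\gamma([0,t))$ meets no guard and integral curves are unique, the image of this execution has no jumps and follows $\gamma$.
\end{proof}

\section{Categorical properties of $\hs$}\label{sec:cat}

We begin with fiber products. Their existence is \cite[Prop.~3.7]{CGKS}. We repeat the construction because we need its explicit form.

\begin{prop}\label{prop:pb}
Let $f_1\colon K_1\to H$ and $f_2\colon K_2\to H$ be semiconjugacies, one of which is a submersion. Then $L=K_1\times_HK_2$ exists. Its states, steps and arcs are the pairs of states, steps and arcs having a common image in $H$. Each of the following properties passes from $f_2$ to the projection $L\to K_1$:
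\begin{equation}\label{eq:props}
\begin{gathered}
\text{being an embedding, being a submersion, surjectivity on states,}\\
\text{injectivity on arcs, the lifting property.}
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
The labels of $L$ are the pairs of labels with a common image, and its modes are the pairs of modes among them. Active sets, flow sets and guards are fiber products of sets, and resets act coordinatewise. The ambient manifold $M$ of a mode is the fiber product of the domains of representatives of the two germs, which is a submanifold of their product.

The field $(X_{v_1},X_{v_2})$ is tangent to $M$ near the flow set. We give $M$ the orthogonal projection of this field to $TM$, with respect to any Riemannian metric. The universal property follows from those for sets and manifolds, since the projection does not change the field where it is already tangent. The description of states, steps and arcs is immediate. It yields the third and fourth properties, and the first two are standard for manifolds.

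Suppose $f_2$ has the lifting property, and let $(x_1,x_2)$ be a state of $L$. Given a step at $x_1$, lift its image to $x_2$ and pair the two steps. Given an arc $\gamma$ of duration $t$ from $x_1$, lift $f_1\gamma$ to an execution from $x_2$. Pair each arc of the lift with the corresponding piece of $\gamma$. Each step of the lift occurs at a time $s<t$, so it can be paired with the idle step at $\gamma(s)$.
\end{proof}

Taking $H=\one$ gives products. We turn to pushouts.

\begin{defn}
A \textbf{sink} of $H$ is a subsystem consisting of a set of modes which no edge leaves, all edges starting at those modes, and all their data. A \textbf{sink cospan} is a cospan $H_\ii\to H\leftarrow H_\ff$ whose right leg is an isomorphism onto a sink. We identify $H_\ff$ with that sink and call the other modes of $H$, and their states, \textbf{transient}. A map of sink cospans is \textbf{synchronized} if it sends transient modes to transient modes.
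\end{defn}

\begin{prop}\label{prop:po}
The pushout of a sink $H_\ff\subset H$ along any semiconjugacy $\iota\colon H_\ff\to H'$ exists and contains $H'$ as a sink. Hence sink cospans $H,H'$ with $H_\ff=H'_\ii$ have a composite $H'\odot H$, which is a sink cospan.
\end{prop}
\begin{proof}
Take all labels of $H'$, which we call \textbf{late}, and all labels of $H$ with transient source, which we call \textbf{early}. They keep their data, with one exception: an early edge $e$ with target in $H_\ff$ receives the target $\iota(\tgt(e))$ and the reset $\iota\circ r_e$. The map from $H$ to this system is $\iota$ on $H_\ff$ and the identity elsewhere.

Suppose $a\colon H\to Q$ and $b\colon H'\to Q$ satisfy $a=b\iota$ on $H_\ff$. The only possible induced map is $a$ on the early part and $b$ on the late part. It is a semiconjugacy, because on the exceptional edges $b\iota r_e=ar_e=r_{a(e)}a$. Finally, a sink of a sink is a sink.
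\end{proof}

\begin{lemma}\label{lem:glue}
Let $f\colon H\to K$ and $f'\colon H'\to K'$ be synchronized maps of sink cospans with $f_\ff=f'_\ii$. Then $f'\odot f$ is synchronized. If the middle components of $f$ and $f'$ have one of the properties \eqref{eq:props}, so does that of $f'\odot f$.
\end{lemma}
\begin{proof}
Since $f$ is synchronized, $f'\odot f$ maps early labels to early labels by $f$, and late labels to late labels by $f'$. This proves everything except the lifting property, which at late states is that of $f'$. At an early state, the steps and arcs of the composite are those of the first factor. A lift of an arc lies over a single transient mode of $K$, so it stays in transient modes of $H$ and is an execution of $H'\odot H$.
\end{proof}

The next statement is an exactness property of the kind studied in \cite{LS,Ci}.

\begin{prop}\label{prop:interchange}
Let $S_1\to B\leftarrow S_2$ and $S_1'\to B'\leftarrow S_2'$ be synchronized maps of sink cospans, where the final part of the first diagram is the initial part of the second. Suppose that all components of $S_2\to B$ and $S_2'\to B'$ are submersions. Then the componentwise fiber products are sink cospans with synchronized projections, and the canonical map
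\[
\chi\colon(S_1'\times_{B'}S_2')\odot(S_1\times_BS_2)\longrightarrow(S_1'\odot S_1)\times_{B'\odot B}(S_2'\odot S_2)
\]
is an isomorphism.
\end{prop}
\begin{proof}
By synchronization, either coordinate of a mode of $S_1\times_BS_2$ is transient exactly when its image in $B$ is. So the part lying over $B_\ff$ is the fiber product of the final parts. It is a sink, and the projections are synchronized. The same holds over $B'$.

The target of $\chi$ exists by Lemma~\ref{lem:glue}. One of its labels is a pair $(e_1,e_2)$ with a common image $e$ in $B'\odot B$. If $e$ is late, so are $e_1$ and $e_2$, and they form a label of $S_1'\times_{B'}S_2'$. If $e$ is early, so are $e_1$ and $e_2$, and they form a label of $S_1\times_BS_2$ with transient source. Thus $\chi$ is bijective on labels. Corresponding labels on the two sides receive their manifolds, fields, active sets, flow sets and guards from the same fiber products, and $\chi$ is the identity on these. The resets agree because $\chi$ is a semiconjugacy.
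\end{proof}

\section{Hierarchical composition}\label{sec:hier}

\subsection{Attracting sets and depth}
In \cite[Def.~4.2]{CGKS}, a positively invariant set $\Lambda$ is attracting if $\Lambda=\bigcap_{t\ge0}R_t(N)$ for some neighborhood $N$ of $\Lambda$. For the flow $d/dt$ on $[0,\infty)$ the right side is always empty, so this system is not attracting in itself. We therefore ask only for an inclusion.

\begin{defn}\label{def:depth}
A \textbf{filtration} of length $k$ for $\Lambda\subset I(H)$ is a sequence of positively invariant sets $I(H)=\Lambda_0\supset\dots\supset\Lambda_k=\Lambda$, together with a neighborhood $N_j$ of $\Lambda_j$ in the space $\Lambda_{j-1}$ for $1\le j\le k$, such that
\[
\bigcap_{t\ge0}R_t(N_j)\subset\Lambda_j.
\]
The \textbf{depth} of $\Lambda$ is the least length of a filtration. An \textbf{anchoring} is an embedding with the lifting property whose image has finite depth. Its depth is that of its image.
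\end{defn}

\begin{lemma}\label{lem:depth}
Let $\Lambda\subset I(H)$ have depth $k$.
\begin{enumerate}[(a)]
\item Its preimage under any semiconjugacy has depth at most $k$.
\item Its image under an anchoring of depth $l$ has depth at most $k+l$.
\item If $\Lambda'\subset I(H')$ has depth $l$, then $\Lambda\times\Lambda'$ has depth at most $\max(k,l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take preimages of the $\Lambda_j$ and $N_j$, and use $R_t(f^{-1}C)\subset f^{-1}R_t(C)$. For (b), append the images of the $\Lambda_j$ and $N_j$ to a filtration for the image of the anchoring. This is a filtration because the anchoring is a homeomorphism onto its image and satisfies \eqref{eq:lift}. For (c), extend the shorter filtration by repeating its last term, multiply termwise, and use $R_t(C\times C')\subset R_t(C)\times R_t(C')$.
\end{proof}

\begin{example}[Every depth occurs]\label{ex:Lk}
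Let $L_k$ have a mode $*$ which is a copy of $\one$, and modes $1,\dots,k$ which we call squares. Each square has active set $[0,1]^2\subset\mathbb R^2$, with coordinates $(s,u)$ and field $-u\,\partial_s$. It has one guard $\{0\}\times(0,1]$, whose complement is the flow set. Square $k$ resets to $*$, and square $m<k$ resets to square $m+1$ by
\[
(0,u)\mapsto(1,\sin^2(1/u)).
\]
This system is compact, deterministic and nonblocking. Let $\Lambda$ be its set of equilibria, consisting of $*$ and the segments $u=0$. We claim that $\Lambda$ has depth exactly $k$.

Write $\Sigma_m^\delta$ for the strip $0<u\le\delta$ in square $m$. The function $\sin^2(1/u)$ takes every value in $[0,1]$ at arbitrarily small $u$, and crossing a square at height $u$ takes time $1/u$. So each point of $\Sigma_m^\delta$ ends arbitrarily long executions inside $\Sigma_{m-1}^\delta\cup\Sigma_m^\delta$. Hence
\begin{equation}\label{eq:strip}
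\Sigma_m^\delta\subset R_t(\Sigma_{m-1}^\delta\cup\Sigma_m^\delta)\qquad(m\ge2,\ t\ge0,\ 0<\delta\le1).
\end{equation}

Let $\Lambda_j$ be the union of $\Lambda$ and the squares $m>j$. An execution in $\Lambda_{j-1}$ which ends at height $u>0$ in square $j$ has duration at most $1/u$. With \eqref{eq:strip}, this gives $\bigcap_tR_t(\Lambda_{j-1})=\Lambda_j$. So the depth is at most $k$.

Now let $(\Gamma_j,N_j)$ be any filtration for $\Lambda$. We show by induction that $\Gamma_j$ contains a strip in every square $m>j$. This is clear for $j=0$. If it holds for $j-1$, then $N_j$ contains a strip in every square $m\ge j$, because $\Lambda$ is compact. Then \eqref{eq:strip} gives the statement for $j$. So the filtration has length at least $k$. \qed
\end{example}

The failure of transitivity does not depend on wild resets.

\begin{example}[Grazing]\label{ex:graze}
Let mode $w$ be $[0,1]$ with the flow $\dot z=-z(1-z)$. Let mode $v$ be $[0,2]\times[0,1]^2$, with coordinates $(s,u,z)$ and field $(s+u)\partial_s$. The guard $\{s=1,u=0\}$ resets to $0\in I_w$, the guard $\{s=2\}$ resets to $z\in I_w$, and the rest of $I_v$ is the flow set.

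Put $C=\{s\le1,u=0\}$, $\Lambda_1=C\cup I_w$ and $\Lambda_2=C\cup\{0\}$. The executions ending at a given point of $I_v\setminus C$ have bounded duration, and $R_t(C)=\Lambda_2$. Hence
\[
\bigcap_tR_t(I(H))=\Lambda_1,\qquad\bigcap_tR_t(C\cup[0,\tfrac12])=\Lambda_2.
\]
So, in the sense of \cite{CGKS}, $\Lambda_1$ is attracting in $H$ and $\Lambda_2$ is attracting in $H|_{\Lambda_1}$.

Any neighborhood $N$ of $\Lambda_2$ in $I(H)$ contains a segment $\{1\}\times\{u\}\times[0,1]$ with $u>0$ and an interval $[0,\delta]\subset I_w$. The segment gives $R_t(N)\supset I_w$ for $t\ge1$. The interval gives $R_t(N)\supset[0,\delta/3]$ for $t\le1$. Thus $\Lambda_2$ is not attracting in $H$. Taking identity subdivisions, this refutes \cite[Lemma~4.26, Thm.~4.27]{CGKS}. \qed
\end{example}

\subsection{Subdivisions}

\begin{defn}\label{def:sub}
A \textbf{subdivision} is a submersion with the lifting property which is surjective on states and injective on arcs.
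\end{defn}

\begin{example}
Cut a flow along a transverse hypersurface which each arc meets finitely often. Make the incoming copy of the hypersurface a guard, reset by the identity to the outgoing copy, as in \cite[Ex.~4.13 and 4.23]{CGKS}. The regluing map is a subdivision, and it sends the new jumps to idle steps. \qed
\end{example}

\begin{remark}\label{rem:sub}
In \cite[Def.~4.12]{CGKS}, a subdivision is a submersion along which every execution pulls back to a refinement of its time domain. Every such map satisfies Definition~\ref{def:sub}. Indeed, the time domain of an empty execution is a point with empty flow set, and it has no proper refinement. So the map is bijective on states. Pulling back single steps and single arcs then gives (L1) and (L2).

This argument also shows that the original definition, read literally, excludes the example above. Nor can one require fibers to be linearly ordered by jumps, as in \cite[Lemma~4.19]{CGKS}, if products are to be allowed. The product of two cut circles has a four-point fiber whose three jumps all end at the same point.
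\end{remark}

\subsection{Hierarchical composition of template-anchor pairs}

\begin{defn}
A \textbf{template-anchor pair} is a span $T\xleftarrow{p}S\xrightarrow{i}A$ in which $p$ is a subdivision and $i$ is an anchoring. Its depth is that of $i$.
\end{defn}

By Lemma~\ref{lem:auto} and Remark~\ref{rem:sub}, a pair of deterministic nonblocking systems in the sense of \cite[Def.~4.22]{CGKS} is a pair of depth at most one. For general systems the lifting property of $i$ must be imposed. Without it, every embedding $S\to A$ with closed image would be a composite of two embeddings with images of depth at most one: factor it through the system obtained from $A$ by keeping only the flow sets and guards coming from $S$.

\begin{thm}\label{thm:hier}
The composite by fiber product of template-anchor pairs of depths $k$ and $l$ is a pair of depth at most $k+l$, and this bound is attained for all $k,l$. Every pair is a composite of pairs of depth at most one.
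\end{thm}
\begin{proof}
Consider pairs $T\leftarrow S_1\to B$ and $B\leftarrow S_2\to A$, and put $L=S_1\times_BS_2$. By Proposition~\ref{prop:pb}, $L\to S_1$ is a subdivision. Subdivisions compose, so $L\to T$ is one too. By the same proposition, $L\to S_2$ is an embedding with the lifting property. Its image is the preimage of the image of $S_1$. Lemma~\ref{lem:depth}(a,b) now shows that $L\to A$ is an anchoring of depth at most $k+l$.

In $L_{k+l}$, the inclusions $\Lambda_{k+l}\subset\Lambda_l\subset\Lambda_0$ have depths at most $k$ and $l$, and their composite has depth $k+l$. So equality holds throughout. Finally, a filtration of length $k\ge1$ exhibits a pair as the composite of $T\leftarrow S\to A|_{\Lambda_{k-1}}$ with the inclusions $A|_{\Lambda_j}\to A|_{\Lambda_{j-1}}$ for $0<j<k$.
\end{proof}

Thus our pairs form the smallest class which contains the pairs of depth at most one and is closed under composition.

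\section{Sequential composition}\label{sec:seq}

\subsection{Directed systems}

\begin{defn}
A \textbf{directed system} is a sink cospan $H_\ii\to H\leftarrow H_\ff$ of metric hybrid systems in which every state of $H$ chain-reaches $I(H_\ff)$.
\end{defn}

\begin{remark}
In \cite[Def.~5.4]{CGKS} the left leg must also be an embedding. The right leg there is a modewise diffeomorphism onto a sink of the graph, which we read as an isomorphism onto a sink. The unit law of $\dirhs$ requires this reading, since composing $H$ with the identity of $H_\ff$ replaces the flow sets and guards of the final part by those of $H_\ff$. The composite defined in \cite{CGKS} is then the pushout of Proposition~\ref{prop:po}.
\end{remark}

We give each mode of $H'\odot H$ its original metric and place distinct modes at infinite distance.

\begin{prop}\label{prop:directed}
A composite of directed systems is directed.
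\end{prop}
\begin{proof}
From a late state, use a chain of $H'$. From an early state, take an $(\eps,\tau)$-chain of $H$ into $H_\ff$ and stop at its first arrival there. Its last step is a jump $(e,x)$, which we may let land exactly at $r_e(x)$. We obtain an $(\eps,\tau)$-chain of $H'\odot H$ ending at a late state, and we continue with a chain of $H'$.
\end{proof}

\subsection{Anchoring directed systems}

\begin{defn}\label{def:cell}
A \textbf{cell} is a commutative diagram in $\hs$
\[
\begin{array}{ccccc}
T_\ii&\longrightarrow&T&\longleftarrow&T_\ff\\
\uparrow&&\uparrow&&\uparrow\\
S_\ii&\longrightarrow&S&\longleftarrow&S_\ff\\
\downarrow&&\downarrow&&\downarrow\\
A_\ii&\longrightarrow&A&\longleftarrow&A_\ff
\end{array}
\]
such that
\begin{enumerate}[(i)]
\item the rows are sink cospans, and the top and bottom rows are directed systems;
\item the columns are template-anchor pairs;
\item the maps $S\to T$ and $S\to A$ are synchronized.
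\end{enumerate}
Its depth is the depth of its middle column.
\end{defn}

\begin{prop}\label{prop:cells}
The rowwise composite of cells of depths $k$ and $l$ is a cell of depth at most $k+l$.
\end{prop}
\begin{proof}
Mark the second cell with primes. By Proposition~\ref{prop:directed} and Lemma~\ref{lem:glue}, it remains only to bound the depth of the image $\Gamma$ of $S'\odot S$ in $A'\odot A$. This image is positively invariant by the lifting property.

Let $(\Lambda_j,N_j)$ and $(\Lambda'_j,N'_j)$ be filtrations of lengths $k$ and $l$ for the images of $S$ and $S'$. Write $C^{\tr}$ for the transient part of $C\subset I(A)$, so that $\Gamma=\Lambda_k^{\tr}\cup\Lambda'_l$. Put
\begin{align*}
\Gamma_j&=\Lambda_j^{\tr}\cup I(A'),& O_j&=N_j^{\tr}\cup I(A') &&(j\le k),\\
\Gamma_{k+j}&=\Gamma\cup\Lambda'_j,& O_{k+j}&=\Gamma\cup N'_j &&(1\le j\le l).
\end{align*}
The $\Gamma_m$ decrease from the whole state space to $\Gamma$, and $O_m$ is a neighborhood of $\Gamma_m$ in $\Gamma_{m-1}$.

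An execution of $A'\odot A$ that ends at an early state is an execution of $A$. Hence for $j\le k$ the set $\Gamma_j$ is positively invariant and
\[
R_t(O_j)\subset R_t(N_j)^{\tr}\cup I(A').
\]
The set $\Gamma_{k+j}$ is a union of positively invariant sets, and
\[
R_t(O_{k+j})\subset\Gamma\cup R_t(N'_j).
\]
Intersecting over $t$ gives $\bigcap_tR_t(O_m)\subset\Gamma_m$ in both cases.
\end{proof}

\begin{example}[The bound is attained]\label{ex:seq}
Let $k,l\ge1$. Put $A'=A'_\ff=L_{l+1}$, and let $Q$ be its first square. Let $\Lambda'$ be the set of equilibria outside $Q$. It has depth at most $l$, since the first neighborhood of a filtration can omit $Q$. Let $A'_\ii$ consist of $*$ and a copy of $Q$ with empty flow set and no edges.

Let $A$ have empty initial system, final system $A_\ff=A'_\ii$, and as transient modes the $k$ squares of $L_k$, with two changes. First, square $k$ has field $-\partial_s$ and flow set $\{s>0\}$, and its guard $\{u>0\}$ resets to $Q$ by $(s,u)\mapsto(s,\sin^2(1/u))$. Second, each of the $k$ squares is the guard of an additional edge to $*$. Let $\Lambda$ consist of $*$ and the segments $u=0$ in these $k$ squares. It has depth at most $k$: remove the squares in order as in Example~\ref{ex:Lk}, and remove $Q$ together with square $k$.

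Taking $T=S=A|_\Lambda$ and $T'=S'=A'|_{\Lambda'}$ gives two composable cells. In $A'\odot A$, number the squares other than $Q$ consecutively from $1$ to $k+l$. Since $R_0(\Sigma_k^\delta)\supset Q$, the inclusion \eqref{eq:strip} holds for all $2\le m\le k+l$. The induction of Example~\ref{ex:Lk} shows that the composite has depth at least $k+l$. \qed
\end{example}

Except on modes with no states, condition (iii) is forced on us.

\begin{prop}\label{prop:necessary}
Suppose a diagram satisfies (i) and (ii) of Definition~\ref{def:cell}, and that (ii) still holds whenever the diagram is followed by a cell. Then transient states of $S$ map to transient states of both $T$ and $A$.
\end{prop}
\begin{proof}
For a system $K$, let $K^+$ be $K\sqcup\one$ with a new edge from each mode $v$ of $K$ to $\one$, with guard $I_v$. This is functorial and preserves subdivisions. It also preserves anchorings, as one sees by adding the new state to every set in a filtration. The cospan $K\to K^+\leftarrow\one$ is directed. Applying the construction to the right column of the diagram therefore gives a cell.

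Compose with this cell, and suppose a transient state $y$ of $S$ maps into $T_\ff$ or $A_\ff$. Its image in the composite admits a jump along a new edge. But every step at $y$ comes from $S$, so its image comes from $T$ or $A$ and does not use a new edge. This contradicts (L1).
\end{proof}

\subsection{A triple category of hybrid systems}
An \textbf{intercategory} \cite[\S\S1,3]{GP1} has four underlying categories, whose objects are respectively the objects, horizontal arrows, vertical arrows and basic cells. Their morphisms are called transversal. There are horizontal and vertical composition functors, each associative and unital up to transversal isomorphism. They are related by a natural interchanger $\chi$ between the two composites of a $2\times2$ array of cells, and by three similar interchangers involving identities. These data satisfy a finite list of coherence equations. An intercategory whose four interchangers are invertible is a \textbf{weak triple category} \cite[\S1]{GP2}. In that case the two weak directions can be exchanged, and we take cospans to be horizontal.

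We use the following result of Grandis and Par\'e (\cite[\S1]{GP1}, \cite[\S6]{GP2}). In any category with pullbacks and pushouts, the objects, cospans, spans and spans of cospans form an intercategory. Its transversal morphisms are the maps of diagrams, and its associators, unitors and interchangers are induced by the universal properties.

\begin{thm}\label{thm:main}
There is a weak triple category $\ths$ with metric hybrid systems as objects, directed systems as horizontal arrows, template-anchor pairs as vertical arrows, and the cells of Definition~\ref{def:cell} as basic cells. Its transversal morphisms are all commuting families of semiconjugacies. Horizontal composition is sequential and vertical composition is hierarchical.

The directed systems whose left legs are embeddings determine a sub-triple category whose horizontal double category is $\dirhs$.
\end{thm}
\begin{proof}
Identity cospans are directed, and identity spans are pairs of depth zero. The identity diagrams on a directed system and on a pair are cells. Horizontal composites exist by Propositions~\ref{prop:directed} and~\ref{prop:cells}. Vertical composites of pairs exist by Theorem~\ref{thm:hier}. For a vertical composite of cells, that theorem gives condition (ii), and the first assertion of Proposition~\ref{prop:interchange} gives (i) and (iii).

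The two compositions are pushouts and fiber products in $\hs$. They are therefore functorial in transversal morphisms, and the universal properties supply natural associators, unitors and interchangers. The associators and unitors are invertible. So are the three interchangers involving identities, since each compares two choices of the same limit or colimit. The interchanger $\chi$ is invertible by Proposition~\ref{prop:interchange}.

It remains to check coherence. An instance of a coherence equation involves finitely many systems, pushouts and fiber products. Let $\mathbf C$ be the full subcategory of $\hs$ on these systems. Let $\widehat{\mathbf C}$ be the category of presheaves on $\mathbf C$ which send the given pushouts to pullbacks. This is a small-orthogonality class in a presheaf category, so it is reflective \cite[Thm.~1.39]{AR}. In particular it has all pullbacks and pushouts.

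The Yoneda embedding lands in $\widehat{\mathbf C}$, is fully faithful, and preserves fiber products. By the Yoneda lemma it also preserves the given pushouts. It thus carries our equation to the corresponding equation for spans of cospans in $\widehat{\mathbf C}$, which holds by the result quoted above. By faithfulness the equation holds in $\hs$.

For the last assertion, suppose $H'_\ii\to H'$ is an embedding. Then so is $H\to H'\odot H$, by the construction in Proposition~\ref{prop:po}. Hence directed systems with embedded left legs are closed under composition.
\end{proof}

\subsection{Parallel composition}
We give a product the maximum of the two metrics.

\begin{thm}\label{thm:parallel}
The diagrams consisting of nonblocking systems form a sub-triple category of $\ths$. Each of its four underlying categories has finite products, computed componentwise, and hierarchical composition preserves them. A product of pairs or cells of depths $k$ and $l$ has depth at most $\max(k,l)$.
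\end{thm}
\begin{proof}
Recall that $H$ is nonblocking when $H\to\one$ has the lifting property. By Proposition~\ref{prop:pb}, products and hierarchical composites of nonblocking diagrams are nonblocking. So are sequential composites: follow an execution of $H$, and continue in $H'$ if it reaches $H_\ff$.

The constant diagram at $\one$ is terminal. Since transversal morphisms are arbitrary maps of diagrams, it suffices to show that componentwise binary products preserve the defining conditions. This is clear for sinks and synchronization. A product $f_1\times f_2$ is the composite of $f_1\times\mathrm{id}$ and $\mathrm{id}\times f_2$, which are pullbacks of $f_1$ and $f_2$ along projections. So the properties \eqref{eq:props} are preserved. The depth bound is Lemma~\ref{lem:depth}(c).

For the chain condition we move one factor at a time, as in \cite[Prop.~5.11]{CGKS}. Given $(x_1,x_2)$, take an $(\eps,\tau)$-chain from $x_1$ into $(H_1)_\ff$ and prolong it, without idle steps, so that it ends with an arc. Take an execution from $x_2$ of the same duration, without idle steps and ending with an arc.

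At any time when either string takes steps, both go on to follow an arc, so both finish their steps in a flow set. Pad the shorter list of steps at its end with exact idle steps, and pair the two lists. Between such times, pair the arcs. The result is an $\eps$-chain whose idle steps all come from idle steps of the first chain, so it is an $(\eps,\tau)$-chain. Now repeat with the factors exchanged. The first coordinate stays in the sink $(H_1)_\ff$, so the concatenated chain ends in the product of the sinks.

Hierarchical composition preserves products because limits commute.
\end{proof}

The depth bound is attained by the equilibria of $L_k\times L_l$, as one sees by applying Lemma~\ref{lem:depth}(a) to the slices through $*$. The nonblocking hypothesis is needed, both here and in \cite[Prop.~5.11]{CGKS}. If $H_1=(H_1)_\ff$ is a point with no steps, then $H_1\times H_2$ has no steps or arcs, so it is not directed when $H_2$ has a transient state.

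\begin{example}[Sequential composition preserves products only laxly]\label{ex:lax}
The projections induce a natural map
\[
(H'\times K')\odot(H\times K)\longrightarrow(H'\odot H)\times(K'\odot K).
\]
Let each of the four systems be $\one\to\one^+\leftarrow\one$, in the notation of the proof of Proposition~\ref{prop:necessary}. The left side has seven states and the right side has nine, so there is no isomorphism between them. On the left, the factor that finishes first must wait for the other. \qed
\end{example}

\section{Well-posed anchors}\label{sec:wp}

We now show that under a standard kind of regularity, finite depth is asymptotic stability and directedness can be read off the template.

\begin{defn}
A metric hybrid system is \textbf{well-posed} if the following hold.
\begin{enumerate}
\item[(W1)] Only finitely many active sets and guards are nonempty. They are closed in their ambient manifolds, and the resets are continuous.
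\item[(W2)] If arcs of durations $t_n\to t>0$ lie in a compact set and their starting points converge to $x$, then some arc of duration $t$ starts at $x$.
\item[(W3)] The system is nonblocking. It has no Zeno execution, that is, no infinite string of consecutive arcs and steps with infinitely many jumps and finite total duration.
\end{enumerate}
\end{defn}

Given (W1), condition (W2) holds if the flow sets are closed, as in \cite{GST}. It also holds if each flow set is the complement of the guards and no integral curve starting on a guard stays in the active set for a positive time. This is the case for transverse impacts.

\subsection{Stability}

\begin{lemma}\label{lem:compact}
Let $H$ be well-posed, let $C\subset I(H)$ be compact, and let $\eps_n\to0$. Suppose we are given $\eps_n$-chains in $C$ from $x_n$ to $y_n$, with bounded durations $t_n$ and boundedly many idle steps. Then along a subsequence $(x_n,t_n,y_n)\to(x,t,y)$, and there is an execution in $C$ from $x$ to $y$ of duration $t$. It uses only edges used by the given chains.
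\end{lemma}
\begin{proof}
Allowing arcs of duration zero, write the $n$th chain as an alternating string of $m_n+1$ arcs and $m_n$ steps. Pass to a subsequence along which $m_n$ is constant or tends to infinity. By a diagonal argument we may assume, for each $j$, that the $j$th label is eventually constant and that the start and duration of the $j$th arc converge.

By (W2) and continuous dependence on initial conditions, the $j$th arcs converge to an arc or a point in $C$. By (W1), jumps converge to exact jumps. The two ends of an idle step have the same limit, so we drop these steps. If $m_n\to\infty$, the limit is a Zeno execution, contrary to (W3). So $m_n$ is constant and the limit is the required execution.
\end{proof}

For well-posed inclusions in Euclidean space, the next result corresponds to known reduction and robustness theorems \cite{GST,MSZ}.

\begin{prop}\label{prop:stable}
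Let $H$ be well-posed, and let $\Lambda$ be a compact set of finite depth.
\begin{enumerate}[(a)]
\item For every neighborhood $U$ of $\Lambda$ there is $\eps>0$ such that every $(\eps,1)$-chain starting within $\eps$ of $\Lambda$ stays in $U$.
\item There is an open $N\supset\Lambda$ such that each neighborhood of $\Lambda$ contains $R_t(N)$ for all large $t$.
\end{enumerate}
In particular, $\Lambda$ has depth at most one.
\end{prop}
\begin{proof}
Given a filtration, choose open sets $O_j\supset\Lambda_j$ with $O_j\cap\Lambda_{j-1}\subset N_j$, and put $O=\bigcap_jO_j$. By a \emph{history} of a state $y^0$ we mean a sequence of executions of duration $1$, from $y^{m+1}$ to $y^m$ for $m\ge0$. If a history lies in $O\cap\Lambda_{j-1}$, then each of its states lies in $R_t(N_j)$ for all $t$, hence in $\Lambda_j$. By induction on $j$,
\begin{equation}\label{eq:history}
\text{a state with a history in $O$ belongs to $\Lambda$.}
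\end{equation}

Suppose (a) fails for $U$. The state space is locally compact by (W1), so we can choose a compact neighborhood $C\subset U\cap O$ of $\Lambda$. After passing to a subsequence, there are $(\eps_n,1)$-chains with $\eps_n\to0$ which leave $C$ and whose starting points converge to a point of $\Lambda$. Let $z_n$ be the first state of the $n$th chain outside the interior of $C$. If $z_n$ is reached along an arc, put $y_n=z_n$. Otherwise let $y_n$ be the start of the step landing at $z_n$. In both cases the chain up to $y_n$ lies in $C$. Let $t_n$ be its duration.

Along a further subsequence, $y_n\to y$ and $z_n\to z$, where $z=y$ or $z$ is reached from $y$ by a jump. Here we use (W1). Since $z$ is not interior to $C$ and $\Lambda$ is positively invariant, $y\notin\Lambda$.

If $t_n$ has a bounded subsequence, Lemma~\ref{lem:compact} gives an execution from $\Lambda$ to $y$, which is impossible. So $t_n\to\infty$. Cut the chains at the times $t_n-1,t_n-2,\dots$. Each piece has at most two idle steps. Lemma~\ref{lem:compact} and a diagonal argument give a history of $y$ in $C$, contradicting \eqref{eq:history}. This proves (a).

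For (b), use (a) to choose an open $N\supset\Lambda$ whose executions stay in a compact subset of $O$. Suppose $U\supset\Lambda$ is open and $y_n\in R_{t_n}(N)\setminus U$ with $t_n\to\infty$. The same cutting argument gives a state outside $U$ with a history in $O$, again contradicting \eqref{eq:history}. Finally, (b) implies $\bigcap_tR_t(N)\subset\Lambda$.
\end{proof}

Compactness of the middle system of a pair is preserved by all three compositions. So when the resulting anchor is well-posed, any composite of such pairs has depth at most one. In this setting we recover \cite[Thm.~4.27]{CGKS}, with inclusion in place of equality. Example~\ref{ex:graze} satisfies (W1) and (W3), so (W2) cannot be dropped.

\subsection{Transfer of directedness}
The next lemma follows Conley's construction of an attractor from a chain-reachable set \cite{Co}.

\begin{lemma}\label{lem:trap}
Let $H$ be well-posed, with a sink $H_\ff$. Call a nonempty compact set of finite depth a \textbf{trap} if it is disjoint from $I(H_\ff)$. No state of a trap chain-reaches $I(H_\ff)$. Conversely, if $I(H)$ is compact and some state fails to chain-reach $I(H_\ff)$, then there is a trap.
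\end{lemma}
\begin{proof}
For the first claim, apply Proposition~\ref{prop:stable}(a) to the open set of transient states.

For the second, choose $x,\eps,\tau$ such that the set $P$ of end points of $(\eps,\tau)$-chains from $x$ misses $I(H_\ff)$. This set is positively invariant. Put $\theta=\tau+1$, and let $Q$ be the closure of $R_\theta(P)$. By Lemma~\ref{lem:land}, $P$ is a neighborhood of $Q$.

The sets $R_t(P)$ are positively invariant and decrease with $t$, and
\[
R_{t+\theta}(P)\subset R_t(Q)\subset R_t(P).
\]
Hence $\Lambda=\bigcap_tR_t(P)$ is the intersection of the decreasing sets $R_{m\theta}(Q)$, $m\in\mathbb N$. These are nonempty by (W3) and compact by Lemma~\ref{lem:compact}. So $\Lambda$ is nonempty, compact and positively invariant. It lies in $Q$, and its neighborhood $P$ shows that it has depth at most one.
\end{proof}

The \textbf{basin} of a pair $T\leftarrow S\xrightarrow{i}A$ is the set of $x\in I(A)$ such that each neighborhood of $i(I(S))$ meets $R_t(x)$ for arbitrarily large $t$. Under the hypotheses below it is a neighborhood of $i(I(S))$, by Proposition~\ref{prop:stable}(b).

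\begin{thm}\label{thm:transfer}
Let $T\xleftarrow{p}S\xrightarrow{i}A$ be a template-anchor pair between metric hybrid systems, with $A$ well-posed and $I(S)$ compact. Give $S$ the metric induced by $i$. Let $T_\ff$, $S_\ff$ and $A_\ff$ be sinks for which $p$ and $i$ preserve final modes and transient modes. Then the following are equivalent:
\begin{enumerate}[(a)]
\item every state of $T$ chain-reaches $I(T_\ff)$;
\item every state of $S$ chain-reaches $I(S_\ff)$;
\item every state of the basin chain-reaches $I(A_\ff)$.
\end{enumerate}
In particular, when the basin is all of $I(A)$, the anchor is directed if and only if the template is.
\end{thm}
\begin{proof}
We first show that $S$ and $T$ are well-posed. For $S$ this holds because its states, steps and arcs are those of the restriction of $A$ to a compact positively invariant set.

The space $I(T)=p(I(S))$ is compact. By (L1), the graph of a reset $r_e$ of $T$ is the image of the union of the graphs of the resets of $S$ over $e$. So it is compact, and it is empty for all but finitely many $e$. This gives (W1). Executions of $S$ project to $T$, and a Zeno execution of $T$ would lift to one of $S$. This gives (W3). For (W2), lift the given arcs to $S$, delete idle steps and apply Lemma~\ref{lem:compact}. Every edge used by the limit maps to a mode, so the limit projects to an arc of the required duration.

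(b)$\Rightarrow$(c). By Lemma~\ref{lem:land}, each state of the basin has an $(\eps,\tau)$-chain into $i(I(S))$. Continue it with the image of a chain of $S$.

For the other implications we argue contrapositively, using Lemma~\ref{lem:trap}.

(c)$\Rightarrow$(b). If $\Lambda$ is a trap in $S$, then $i(\Lambda)$ is a trap in $A$ by Lemma~\ref{lem:depth}(b), and it lies in the basin.

(b)$\Rightarrow$(a). If $\Lambda$ is a trap in $T$, then $p^{-1}(\Lambda)$ is a trap in $S$ by Lemma~\ref{lem:depth}(a).

(a)$\Rightarrow$(b). Let $\Lambda$ be a trap in $S$. The set $p(\Lambda)$ is nonempty, compact and transient, and it is positively invariant by \eqref{eq:lift}. We show that it has depth at most one, so that it is a trap in $T$.

The set $\Lambda^*=p^{-1}(p(\Lambda))$ is positively invariant. We claim that $R_1(\Lambda^*)\subset\Lambda$. An execution of duration $1$ from $\Lambda^*$ contains an arc $\gamma$, which starts at some $y\in\Lambda^*$. Choose $y'\in\Lambda$ with $p(y')=p(y)$, and lift $p\gamma$ from $y'$. The first arc of this lift lies in $\Lambda$ and has the same image as an initial piece of $\gamma$. Since $p$ is injective on arcs, the two coincide. Thus $y\in\Lambda$, which proves the claim.

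Let $N\supset\Lambda$ be as in Proposition~\ref{prop:stable}(b), and put
\[
D=\{y\in I(S): R_1(y)\not\subset N\}.
\]
This set is compact by Lemma~\ref{lem:compact}, and it misses $\Lambda^*$ by the claim. So $N_T=I(T)\setminus p(D)$ is an open neighborhood of $p(\Lambda)$. By surjectivity and \eqref{eq:lift},
\[
R_{t+1}(N_T)=p\bigl(R_{t+1}(p^{-1}N_T)\bigr)\subset p(R_t(N)).
\]
If $x\notin p(\Lambda)$, then the complement of $p^{-1}(x)$ is a neighborhood of $\Lambda$, so it contains $R_t(N)$ for large $t$. For such $t$ we have $x\notin R_{t+1}(N_T)$. Hence $\bigcap_tR_t(N_T)\subset p(\Lambda)$.
\end{proof}

\begin{example}[Both hypotheses are needed]
Let $A=L_1$ with final mode $*$, and let $T=S$ be its compact subsystem of equilibria. Every state of $A$ chain-reaches $*$, but no transient state of $T$ does. Here $A$ is not well-posed.

Next let $T$ be the flow $\dot x=x$ on $[0,1]$, with the guard $\{1\}$ resetting to a final copy of $\one$. Let $S=A$ be obtained by splitting $[0,1]$ into the two modes $\{0\}\subset\mathbb R$ and $(0,1]\subset(0,\infty)$. Then $A$ is well-posed, and $T$ is directed while $A$ is not. Here $I(S)$ is not compact. \qed
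\end{example}

\section{Further Directions}
Our parallel composition is uncoupled. The other compatibility question raised in \cite[\S6]{CGKS}, concerning networks of open hybrid systems, is not addressed here. Feedback can destroy both attraction and directedness, so an answer will need conditions on the coupling.

Theorem~\ref{thm:main} allows Zeno and blocking behavior, but depth is defined through elapsed time and says little about such behavior. It would be interesting to count jumps as well as time, as in \cite{GST}, and to extend Theorem~\ref{thm:transfer} to Zeno anchors. A related problem is to allow simultaneous impacts. When flow sets are not closed, a product of well-posed systems can have guards that are not closed. Theorem~\ref{thm:transfer} must then be applied to each factor before invoking Theorem~\ref{thm:parallel}.

\end{document}
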